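\documentclass[11pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\adm}{\mathrm{adm}}
\newcommand{\wcol}{\mathrm{wcol}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Testing bounded expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eden, Levi and Ron showed that bounded arboricity can be tested in graphs of unbounded degree. Arboricity is the first level of a hierarchy of sparsity measures, such as $r$-admissibility and the weak $r$-coloring number, whose boundedness at every depth $r$ defines bounded expansion. Several recent testers assume such a bound on their input. We show that the bound itself can be tested, at every depth and on arbitrary graphs.

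For every fixed $r$, our algorithm distinguishes graphs whose $r$-admissibility (or weak $r$-coloring number) is at most $k$ from graphs that are $\eps$-far from having it at most $\poly(k)$. It samples $\poly(k/\eps)$ random edges and random neighbors, regardless of the size and the degrees of the graph. Without random edges the complexity is $\tilde O(n/\sqrt m)\cdot\poly(k/\eps)$. For a polynomially equivalent measure that extends arboricity, the gap is only a factor of $O(r^2)$. For $2$-admissibility the gap is quadratic, and we prove that this is optimal. Finally, all depths can be tested at once with any number of queries that tends to infinity, but not with a constant number.
\end{abstract}

\section{Introduction}

A class of graphs has \emph{bounded expansion} if, for every $r$, its members remain sparse when connected subgraphs of radius $r$ are contracted~\cite{NO12}. Planar graphs, graphs of bounded degree and graphs that exclude a topological minor all have bounded expansion. Sparsity at depth $r$ is usually measured by the $r$-admissibility $\adm_r$ or by the weak coloring number $\wcol_r$, and bounds on these measures underlie much of the algorithmic theory of sparse graphs. For $r=1$ both are within a factor of two of the arboricity.

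Eden, Levi and Ron~\cite{ELR17} gave a tester for this first level in the general-graphs model~\cite{PR02}, where degrees are unbounded and distance is relative to the number of edges. The higher levels have since become important in property testing. Bounded arboricity does not suffice for testing even $C_4$-freeness with a constant number of queries~\cite{ELR24}, whereas a bound at a sufficiently large depth suffices for testing $H$-freeness for any $H$~\cite{AGLLR25,HKMPV25}. These results take the bound as a promise. To our knowledge, no sublinear algorithm for checking the promise was known at any depth $r\ge2$. Here we give one for every depth.

\subsection{Our results}

Let $G$ have $n$ vertices and $m$ edges. Suppose that every vertex chooses some other vertices as its \emph{guards}, so that each path of length at most $r$ contains a guard of one of its two endpoints. Let $\gamma_r(G)$ be the least number of guards per vertex for which this is possible. For $r=1$ this asks for an orientation of small out-degree, so $\gamma_1$ differs from the arboricity by at most one. For every fixed $r$, the measures $\gamma_r$, $\adm_r$ and $\wcol_r$ are polynomially related.

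Our main result is an algorithm that distinguishes graphs with $\gamma_r\le k$ from graphs that are $\eps$-far from having $\gamma_r\le128r^2k$. Its query complexity is
\[
Q=(2rk/\eps)^{O(r^3\log 2r)}.
\]
It only samples random edges and random neighbors, and makes no assumption on $G$. It also accepts graphs that are $(1/Q)$-close to having $\gamma_r\le k$. Table~\ref{tab} lists the consequences and the lower bounds.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{7.2cm}|p{4.6cm}|l|}\hline
Task (for fixed $r$) & Queries & \\ \hline\hline
$\gamma_r\le k$ vs.\ far from $\gamma_r\le128r^2k$ & $\poly(k/\eps)$ & Theorem~\ref{thm:main}\\ \hline
$\adm_r$ or $\wcol_r$ at most $k$ vs.\ far from $\poly(k)$ & $\poly(k/\eps)$ & Corollary~\ref{cor:adm}\\ \hline
The same tasks without random edges & $\tilde O(n/\sqrt m)\cdot\poly(k/\eps)$ & Theorem~\ref{thm:main}\\ \hline
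$\adm_2\le2k$ vs.\ far from $\adm_2\le k^2/16$ & no constant suffices & Theorem~\ref{thm:gap}\\ \hline
All depths at once & no constant suffices & Theorem~\ref{thm:all-lb}\\ \cline{2-3}
 & any $q(n)\to\infty$ suffices & Theorem~\ref{thm:all-ub}\\ \hline
\end{tabular}
\caption{Summary of the results.}\label{tab}
\end{table}

\subsection{Discussion of the results}

\paragraph{The gap.} For $\adm_2$ our tester separates $k$ from $O(k^2)$, and no constant-query tester separates $k$ from $o(k^2)$. So the constant-factor gap achieved for arboricity in~\cite{ELR17} does not extend to admissibility. It does extend to $\gamma_r$, which is our reason for working with this measure.

\paragraph{One depth vs.\ all depths.} For a class $\cC$ of bounded expansion, one might hope for a single constant-query tester that accepts $\cC$ and rejects graphs far from some larger class of bounded expansion. This is impossible in general, even if the larger class may be any nowhere dense class. It becomes possible with any number of queries that grows with $n$, however slowly.

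\paragraph{Beyond bounded expansion.} On a nowhere dense class, $\wcol_r=n^{o(1)}$ for every $r$~\cite{NO12}. Since $Q$ is polynomial in $k$, this bound can be tested with $n^{o(1)}$ queries. For algorithms that only sample, bounded expansion is exactly the condition under which a constant number of queries suffices at each depth (Theorem~\ref{thm:char}).

\paragraph{Removing promises.} A tester that was proved correct for inputs of bounded admissibility can be made sound on all inputs by running our algorithm first (Corollary~\ref{cor:promise}).

\paragraph{The dependence on $n$ and $m$.} Without random edges, the factor $n/\sqrt m$ is necessary, by the hidden-subgraph argument of~\cite{ELR17}. For $m\le n/4$, take a matching of size $m$ together with isolated vertices. Placing a complete bipartite graph on $2\sqrt m$ of the isolated vertices makes the graph far from sparse, and $\Omega(n/\sqrt m)$ queries are needed to hit one of them.

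\paragraph{The case $r=1$.} Our dependence on $1/\eps$ is polynomial, where that of~\cite{ELR17} is quasi-polynomial. We do not subsume their result, though. Their gap is $3$, their tolerance is linear in $\eps$, and their complexity does not depend on $k$. We do not know whether linear tolerance is possible for $r\ge2$.

\subsection{The algorithm}

\paragraph{The difficulty.} The algorithm of~\cite{ELR17} emulates the peeling process of Barenboim and Elkin~\cite{BE10}, which repeatedly removes vertices with few remaining neighbors. At depth two, a vertex may have a huge number of paths that all end in a few other vertices, so the fraction of surviving paths no longer indicates density. Moreover, a random walk is unlikely to follow any particular path through vertices of high degree.

\paragraph{Our approach.} We compute guards locally, and check on a sample of short random walks that they are guarded. There are three steps.

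First, we choose the guards by boosting. In each round every vertex samples $O(k)$ paths and takes their vertices as guards, and then the weight of every guarded path is halved. If $\gamma_r\le k$, each round guards most of the weight in expectation. After $O(\log(1/\eta))$ rounds, the guards that were chosen frequently take care of all but an $\eta$-fraction of the walks.

Second, we emulate the rounds by recursive rejection sampling. Sampling is expensive at a vertex whose remaining weight is small, but such a vertex is consulted proportionally less often. The two effects cancel, so each round multiplies the expected cost by only $O(r)$.

Third, we prove a removal lemma: if a small guard assignment handles almost all walks, then it handles \emph{all} paths after a few edges are deleted. The lemma holds for every graph and every assignment, so soundness does not depend on the success of the boosting.

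\subsection{Related work}

Eden, Mossel and Ron~\cite{EMR22} and Dai, Ghaffari and Portmann~\cite{DGP25} approximate the arboricity in sublinear time, the latter within a constant factor. Czumaj and Sohler~\cite{CS19} showed that $H$-freeness is testable on minor-free graphs. This was extended to bounded expansion by Humeau et al.~\cite{HKMPV25}, to bounded admissibility by Awofeso et al.~\cite{AGLLR25}, and, with $n^{o(1)}$-type bounds, to nowhere dense classes by Mock and Rossmanith~\cite{MR26}. Like these works, our removal lemma begins by refining a family of edge-disjoint subgraphs.

Guards are a relaxation of weak reachability sets. They are close in spirit to the guidance systems studied by Dvo\v r\'ak~\cite{Dvo22}. The reweighting scheme is that of boosting~\cite{Fre95} and of Clarkson's algorithm~\cite{Cla95}. Bounding the cost of a local recursion on average over the starting point goes back to Yoshida, Yamamoto and Ito~\cite{YYI09}. Our lower bound on the gap adapts the construction of Bender and Ron for acyclicity~\cite{BR02}, and Theorem~\ref{thm:char} uses a birthday argument as in~\cite{ELR24,MR26}.

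\subsection{Organization}

Section~\ref{sec:prel} relates $\gamma_r$ to the standard measures. Section~\ref{sec:assign} analyzes the choice of guards as a global process, and Section~\ref{sec:test} turns it into a tester. The lower bounds are in Section~\ref{sec:lb}, and two variants of the tester are in Section~\ref{sec:var}.

\section{Preliminaries}\label{sec:prel}

Graphs are finite and simple, the input graph $G=(V,E)$ has at least one edge, and $d(v)$ is the degree of $v$. A graph is \emph{$\eps$-far} from a property if more than $\eps m$ edge modifications are needed to obtain the property, and is \emph{$\eps$-close} otherwise. For monotone (subgraph-closed) properties it is enough to consider deletions.

A \emph{sampling algorithm} is given $n$. It may ask for a uniformly random edge, or for a uniformly random neighbor of a vertex that it has seen. In the \emph{general-graphs model} an algorithm may ask for the degree of a vertex, for its $i$th neighbor, or whether two vertices are adjacent. \emph{Full access} means that all these queries are allowed. An algorithm \emph{separates} two sets of graphs if it accepts each graph in the first, and rejects each graph in the second, with probability at least $2/3$.

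An \emph{$r$-path} is a sequence $(x_0,\dots,x_j)$ of distinct vertices, with $1\le j\le r$, in which consecutive vertices are adjacent. A \emph{fan} from $v$ is a family of paths of positive length that start at $v$ and are otherwise disjoint. A \emph{depth-$r$ subdivision} of a graph replaces its edges by internally disjoint $r$-paths. We use three standard measures.
\begin{itemize}
\item $\tp_r(G)$ is the maximum of $|E(H)|/|V(H)|$ over the graphs $H$ that have a depth-$r$ subdivision in $G$.
\item $\adm_r(G)$ is the least $k$ for which $V$ can be ordered so that every fan of $r$-paths from a vertex to earlier vertices has at most $k$ paths.
\item $\wcol_r(G)$ is the least $k$ for which $V$ can be ordered so that every $v$ weakly reaches at most $k$ vertices. Here $v$ \emph{weakly reaches} $u$ if $u$ is the earliest vertex on some path of length at most $r$ (possibly $0$) from $v$ to $u$.
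\end{itemize}
It is known (see~\cite{Dvo13} and~\cite[Sections 2 and 3]{GKRSS}) that
\begin{equation}\label{eq:known}
\adm_r\le\wcol_r\le(\adm_r+1)^r\qquad\text{and}\qquad\adm_r\le6r\lceil\tp_{2r-1}\rceil^3 .
\end{equation}
A class has \emph{bounded expansion} if $\tp_r$ is bounded on it for every $r$. It is \emph{nowhere dense} if for every $r$ there is an $s$ such that no member contains a depth-$r$ subdivision of $K_{s,s}$. We also use the theorem of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST54}: for fixed $\lambda>0$ and $s$, and for large $M$, every subgraph of $K_{M,M}$ with $\lambda M^2$ edges contains $K_{s,s}$.

\begin{definition}[Guards]
A \emph{guard assignment} $N$ gives each vertex $v$ a set $N(v)\subseteq V\setminus\{v\}$. Its \emph{width} is $\max_v|N(v)|$. It \emph{guards} the path $(x_0,\dots,x_j)$ if some vertex of the path belongs to $N(x_0)\cup N(x_j)$. The \emph{guard number} $\gamma_r(G)$ is the least width of an assignment that guards all $r$-paths.
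\end{definition}

\begin{lemma}\label{lem:compare}
For every graph, $\tp_r\le\gamma_r\le r\cdot\adm_r$ and $\adm_r\le2(\gamma_r+1)^r$.
\end{lemma}

\begin{proof}
Let $N$ be an assignment of width $K=\gamma_r$ that guards all $r$-paths. Given a depth-$r$ subdivision of $H$, charge each of its paths to an endpoint that has a guard on it. The paths at one endpoint form a fan, so each vertex of $H$ is charged at most $K$ times. Hence $\tp_r\le K$.

Next, fix an order that witnesses $\adm_r$. For each $v$ take a maximal fan of $r$-paths from $v$ to earlier vertices, and let its vertices other than $v$ be the guards of $v$. There are at most $r\cdot\adm_r$ of them. By maximality, every $r$-path contains a guard of its later endpoint.

For the last inequality let $c_j=2(K+1)^j-2$. We show by induction on $j\le r$ that if $S\subseteq S'$, and each $v\in S$ has a fan of paths of length at most $j$ that end in $S'$, then these fans have at most $c_j|S'|$ paths in total. This is trivial for $j=0$. For $j\ge1$, a path from $v$ to $w$ is of one of three kinds.
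\begin{itemize}
\item It meets $N(v)$. There are at most $K|S|$ such paths.
\item It has $v\in N(w)$. There are at most $K|S'|$ such paths, since a fan has at most one path to $w$.
\item It has an inner vertex in $N(w)$. Cut it at this vertex. The cut paths form fans of paths of length at most $j-1$ that end in $S'\cup\bigcup_{w\in S'}N(w)$, a set of size at most $(K+1)|S'|$.
\end{itemize}
The total is at most $(2K+(K+1)c_{j-1})|S'|=c_j|S'|$. Taking $S=S'$, every nonempty set $S$ has a vertex whose largest fan of $r$-paths into $S$ has at most $c_r$ paths. Placing this vertex last in $S$ and repeating, starting with $S=V$, gives $\adm_r\le c_r$.
\end{proof}

In particular, $m\le\gamma_r(G)\,n$, and a class has bounded expansion if and only if every $\gamma_r$ is bounded on it.

\paragraph{Random walks.} A \emph{short walk} from $v$ is a simple random walk from $v$ whose length is uniform in $\{1,\dots,r\}$. Let $\pi(v)=d(v)/2m$. A short walk from a start distributed as $\pi$ equals the $r$-path $P=(x_0,\dots,x_j)$ with probability
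\[
\mu(P)=\frac1{2mr}\prod_{i=1}^{j-1}\frac1{d(x_i)} .
\]
Thus $\mu$ is invariant under reversal, and the paths that start at $v$ have total measure at most $\pi(v)$. Each step of the walk is a uniform edge, so the paths that use a given set of $\zeta m$ edges have measure at most $r\zeta$. We write $\mu(N)$ for the total measure of the $r$-paths that are \emph{not} guarded by $N$.

\section{A Guard-Assignment Algorithm}\label{sec:assign}

The algorithm of this section processes the whole graph. It builds assignments $N_1,\dots,N_T$ and combines them into one assignment of width at most
\[
K=128r^2k .
\]
A \emph{trial} at $v$ in round $i$ consists of a short walk from $v$ and independent fair bits $b_1,\dots,b_{i-1}$. The trial is \emph{accepted} if its walk is a path and there is no $l<i$ such that $N_l$ guards this path and $b_l=1$. For each round $i$ and each non-isolated vertex $v$ we fix two infinite sequences of trials, $A_{v,i}$ and $B_{v,i}$. All trials are independent.

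\medskip\noindent\textbf{Assign-Guards$(r,k,T)$}
\begin{enumerate}
\item For $i=1,\dots,T$ and for each non-isolated vertex $v$:
\begin{enumerate}
\item Let $\tau=\tau(v,i)$ be the index of the first accepted trial in $A_{v,i}$.
\item Consider the accepted trials among the first $8k\tau$ trials of $B_{v,i}$. Let $N_i(v)$ be the set of vertices other than $v$ on their paths.
\end{enumerate}
\item For each $v$, let $N(v)$ be the set of vertices that belong to $N_i(v)$ for at least $T/4r$ values of $i$. If $|N(v)|>K$, then reset $N(v)$ to $\emptyset$.
\end{enumerate}

Let $\cF_i$ be the $\sigma$-field generated by the trials of rounds $1,\dots,i$. The \emph{weight} of an $r$-path $P$ in round $i$ is
\[
w_i(P)=2^{-|\{l<i\,:\,N_l\text{ guards }P\}|},
\]
which is determined by $\cF_{i-1}$. Let $W_i(v)$ be the sum of $\mu(P)w_i(P)$ over the $r$-paths that start at $v$. For $x\neq v$, let $W_i(v,x)$ be the same sum restricted to paths that contain $x$. Let $W_i=\sum_vW_i(v)$, so that $W_1\le1$.

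Given $\cF_{i-1}$, a trial at $v$ in round $i$ is accepted with probability $W_i(v)/\pi(v)$. It is accepted and contains $x$ with probability $W_i(v,x)/\pi(v)$. A walk of length one is always a path, and a path has at most $r$ vertices besides its first. Hence
\begin{equation}\label{eq:basic}
\frac{W_i(v)}{\pi(v)}\ge\frac{1}{r2^{i-1}}\qquad\text{and}\qquad\sum_xW_i(v,x)\le rW_i(v).
\end{equation}
If $p=W_i(v)/\pi(v)$, then $\tau(v,i)$ is geometric with mean $1/p$. So for $z>0$ with $(1-p)z<1$,
\begin{equation}\label{eq:geo}
\EX[z^{\tau(v,i)}\mid\cF_{i-1}]=\frac{p}{z^{-1}-1+p}.
\end{equation}

The next two lemmas show that $\mu(N)$ is small when $G$ is sparse, and is noticeable when $G$ is far from sparse.

\begin{lemma}\label{lem:close}
If $G$ is $\zeta$-close to having $\gamma_r\le k$, then the output $N$ of Assign-Guards satisfies
\[
\EX[\mu(N)]\le3\cdot0.9^T+2^{T/2+1}r\zeta .
\]
\end{lemma}

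\begin{proof}
Let $N^*$ be an assignment of width at most $k$ that guards all $r$-paths avoiding some set $F$ of at most $\zeta m$ edges.

\emph{One round.} Condition on $\cF_{i-1}$. Fix $v$ and $x$, and let $p=W_i(v)/\pi(v)$ and $p_x=W_i(v,x)/\pi(v)$. The probability that $x\notin N_i(v)$ is $\EX[z^{\tau}]$ for $z=(1-p_x)^{8k}$. If $z=0$ this is zero. Otherwise $z^{-1}\ge1+8kp_x$, and by~\eqref{eq:geo} the probability is at most $p/(p+8kp_x)$. In both cases
\begin{equation}\label{eq:miss}
W_i(v,x)\cdot\Pr[x\notin N_i(v)]\le\frac{W_i(v)}{8k}.
\end{equation}
Suppose that $P$ avoids $F$ and is not guarded by $N_i$. Then $P$ has an endpoint $v$ and a vertex $x\in N^*(v)\setminus N_i(v)$. Counting both directions of each path and using~\eqref{eq:miss}, the expected sum of $\mu(P)w_i(P)$ over all paths not guarded by $N_i$ is at most
\[
r\zeta+2\sum_v\sum_{x\in N^*(v)}\frac{W_i(v)}{8k}\le r\zeta+\frac{W_i}4 .
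\]
The weights of all other paths are halved, so $\EX[W_{i+1}\mid\cF_{i-1}]\le\frac58W_i+\frac12r\zeta$.

\emph{All rounds.} By induction, $\EX[W_{T+1}]\le(5/8)^T+2r\zeta$. A path that is guarded in fewer than $T/2$ rounds has $w_{T+1}(P)>2^{-T/2}$. So the expected measure of such paths is at most
\[
2^{T/2}\big((5/8)^T+2r\zeta\big)\le0.9^T+2^{T/2+1}r\zeta .
\]
Now let $P$ be guarded in at least $T/2$ rounds. There are at most $2r$ pairs $(v,x)$ of an endpoint $v$ and another vertex $x$ of $P$. For one of them, $x\in N_i(v)$ in at least $T/4r$ rounds. Hence $N$ guards $P$, unless the set of one of its endpoints is reset.

\emph{Resets.} Let $S_i$ be the number of accepted trials that are used for $N_i(v)$, and let $\theta=1+1/(16k)$. With $p$ as above, $\EX[\theta^{S_i}\mid\cF_{i-1},\tau]=(1+p/(16k))^{8k\tau}\le e^{p\tau/2}$. By~\eqref{eq:geo} and $e^{-p/2}\ge1-p/2$, we get $\EX[\theta^{S_i}\mid\cF_{i-1}]\le2$. Since $\theta^{16k}\ge2$, Markov's inequality gives
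\[
\Pr\Big[\sum_iS_i>32kT\Big]\le2^T/4^T=2^{-T}.
\]
If $\sum_iS_i\le32kT$, then $\sum_i|N_i(v)|\le32rkT$. In this case at most $128r^2k$ vertices appear in at least $T/4r$ of these sets, and $N(v)$ is not reset. The expected measure of the paths with a reset endpoint is therefore at most $2\cdot2^{-T}\le2\cdot0.9^T$.
\end{proof}

\begin{lemma}[Removal lemma]\label{lem:far}
Let $K\ge1$, and let $G$ be $\eps$-far from having $\gamma_r\le K$. Then every guard assignment $N$ of width at most $K$ satisfies
\[
\mu(N)\ge\eta:=\left(\frac{\eps}{8r^3(6r^2K)^{r(r+1)}}\right)^{r}.
\]
\end{lemma}

\begin{proof}
Take a maximal family of edge-disjoint $r$-paths that are not guarded by $N$. Deleting their edges leaves a graph with $\gamma_r\le K$, so they have more than $\eps m$ edges. Hence at least $\eps m/r^2$ of them have the same length $j$. Let $\cQ$ be the family of these paths, and write its members as $(x_0,\dots,x_j)$.

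\emph{Refining the family.} Let $\delta=1/(6r^2K)$. Say that position $a$ \emph{determines} position $b$ if there is a function $f$ such that $x_b=f(x_a)$ for all members of $\cQ$. Suppose that $a$ does not determine $b$, but that some $f$ satisfies $x_b=f(x_a)$ for at least a $\delta$-fraction of the members. Then replace $\cQ$ by these members, and repeat. Determination is preserved in subfamilies, so there are at most $r(r+1)$ such steps. At the end,
\[
\sigma:=\frac{|\cQ|}{2m}\ge\frac{\eps\,\delta^{r(r+1)}}{2r^2}.
\]
Let $X=(X_0,\dots,X_j)$ be a uniform member of $\cQ$. Whenever $a$ does not determine $b$, we have
\begin{equation}\label{eq:spread}
\EX\Big[\max_y\Pr[X_b=y\mid X_a]\Big]=\max_f\Pr[X_b=f(X_a)]<\delta .
\end{equation}

\emph{Recombining the paths.} Let $Y=(Y_0,\dots,Y_j)$ be the Markov chain in which each pair $(Y_i,Y_{i+1})$ is distributed as $(X_i,X_{i+1})$. Then $Y$ is a walk in $G$. We claim the following.
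\begin{itemize}
\item[$(*)$] Let $a<b$. Let $S$ assign to each vertex a set of at most $K$ vertices, so that $x_b\notin S(x_a)$ for all members of $\cQ$. Then $\Pr[Y_b\in S(Y_a)]\le K\delta$.
\end{itemize}
Let $c\in\{a,\dots,b\}$ be the smallest index such that each of $c,c+1,\dots,b$ determines $b$. Let $f_c,\dots,f_b$ be the corresponding functions, with $f_b$ the identity. Each pair $(Y_i,Y_{i+1})$ occurs at positions $i,i+1$ of some member of $\cQ$. So $f_i(Y_i)=f_{i+1}(Y_{i+1})$ for $c\le i<b$, and therefore $Y_b=f_c(Y_c)$.

If $c=a$, take a member with $x_a=Y_a$. Then $Y_b=f_a(x_a)=x_b\notin S(Y_a)$, so the probability in $(*)$ is zero. If $c>a$, then $c-1$ does not determine $b$. Condition on $Y_a,\dots,Y_{c-1}$. This fixes the set $S(Y_a)$, while $Y_b=f_c(Y_c)$ is distributed as $X_b$ given $X_{c-1}=Y_{c-1}$. Now $(*)$ follows from~\eqref{eq:spread}.

The reversal of $Y$ is the Markov chain defined by the reversed paths, so $(*)$ holds for $a>b$ as well. Apply $(*)$ with $S=N$ for $a\in\{0,j\}$ and all $b\neq a$. Apply it also with $S(v)=\{v\}$ for all $a<b$. These are at most $3r^2$ applications. Hence, with probability at least $1-3r^2K\delta=1/2$, the walk $Y$ is a path that is not guarded by $N$.

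\emph{Comparing with the random walk.} Let $q_i(y)$ be the number of members with $x_i=y$. Call $y$ \emph{$i$-thin} if $q_i(y)<\sigma d(y)/4r$. The probability that $Y_i$ is $i$-thin is at most $\sum_y\sigma d(y)/(4r|\cQ|)=1/4r$. So with probability at least $1/4$, the walk $Y$ is an unguarded path $P=(y_0,\dots,y_j)$ in which no inner vertex $y_i$ is $i$-thin. Since the members of $\cQ$ are edge-disjoint, every such $P$ satisfies
\[
\Pr[Y=P]\le\frac1{|\cQ|}\prod_{i=1}^{j-1}\frac1{q_i(y_i)}
\le\frac1{2m\sigma}\Big(\frac{4r}\sigma\Big)^{j-1}\prod_{i=1}^{j-1}\frac1{d(y_i)}
=\frac14\Big(\frac{4r}\sigma\Big)^j\mu(P).
\]
Summing over these paths gives $\mu(N)\ge(\sigma/4r)^j\ge\eta$.
\end{proof}

\section{The Testing Algorithm}\label{sec:test}

\subsection{Deciding whether a vertex is a guard}

We now compute the sets $N(v)$ locally. A trial is generated, by at most $r$ random-neighbor queries, when it is first needed, and it is then stored. So all answers agree with a single execution of Assign-Guards. The answers of the procedures are not stored, and repeated calls are counted again.

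\medskip\noindent\textbf{Is-Accepted} (for a trial of round $i$ with walk $P$ and bits $b_1,\dots,b_{i-1}$)
\begin{enumerate}
\item If $P$ is not a path, return \textsf{No}.
\item For $l=1,\dots,i-1$, \emph{check} $(P,l)$ as follows. Call Is-Guard$(u,x,l)$ for both endpoints $u$ of $P$ and all vertices $x\neq u$ of $P$. If some call returns \textsf{Yes} and $b_l=1$, return \textsf{No}.
\item Return \textsf{Yes}.
\end{enumerate}

\noindent\textbf{Is-Guard$(v,x,i)$} (decides whether $x\in N_i(v)$)
\begin{enumerate}
\item Run Is-Accepted on the trials of $A_{v,i}$, in order, until one is accepted. This gives $\tau=\tau(v,i)$.
\item Go through the first $8k\tau$ trials of $B_{v,i}$ in order, and run Is-Accepted only on those that visit $x$. Return \textsf{Yes} as soon as one is accepted. If none is, return \textsf{No}.
\end{enumerate}

\noindent\textbf{Compute-Guards$(v)$}
\begin{enumerate}
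\item For each $i\le T$, find $\tau=\tau(v,i)$ as above, and run Is-Accepted on all of the first $8k\tau$ trials of $B_{v,i}$. This gives $N_i(v)$.
\item Compute $N(v)$ as in Assign-Guards.
\end{enumerate}

The procedures are correct by induction on the round. The following bound holds in every graph, sparse or not.

\begin{lemma}\label{lem:cost}
Let $u$ be a random vertex, independent of the trials, such that $\Pr[u=v]\le2\pi(v)$ for all $v$. The expected number of queries of Compute-Guards$(u)$ is $O(k^2r^3(10r)^T)$.
\end{lemma}

\begin{proof}
Let $c_l(P)$ be the number of checks of $(P,l)$ during the execution, and let
\[
M_l=18kr\,2^T(4r+1)^{T-l},\qquad\text{so that}\qquad M_l=M_T+4r\sum_{i=l+1}^TM_i .
\]
We prove by downward induction on $l$ that for every $r$-path $P$,
\begin{equation}\label{eq:inv}
\EX[c_l(P)\mid\cF_l]\le M_l\,\mu(P)w_l(P).
\end{equation}
A call Is-Guard$(v,x,i)$ comes from a check $(P',i)$ in which $P'$ contains $x$ and starts or ends at $v$. So if $a(v,x,i)$ is the number of these calls, then~\eqref{eq:inv} for round $i$ implies
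\begin{equation}\label{eq:calls}
\EX[a(v,x,i)\mid\cF_i]\le2M_iW_i(v,x).
\end{equation}

Fix $l$ and $P$. Let $v$ be the first vertex of $P$, and write $\omega=\mu(P)w_l(P)$. Each check of $(P,l)$ is made while examining a trial at $v$ of some round $i>l$. Given $\cF_{i-1}$, such a trial has walk $P$ and reaches this check with probability $\omega/\pi(v)$. We count the checks according to the procedure that examines the trial.

\emph{Compute-Guards.} It examines trials at $v$ only if $u=v$, and then it examines $(8k+1)\tau(v,i)$ trials of round $i$. By Wald's identity and~\eqref{eq:basic}, these cause an expected number of checks of $(P,l)$ that is at most
\[
2\pi(v)\cdot9k\cdot r2^{i-1}\cdot\frac{\omega}{\pi(v)} .
\]
The sum over $i\le T$ is at most $M_T\,\omega$.

\emph{Is-Guard$(v,x,i)$.} Let $Z_x$ be the number of checks of $(P,l)$ made for the trials of round $i$ that one such call examines. This number is determined by $\cF_i$, and is the same for all such calls. Condition on $\cF_{i-1}$. Step~1 examines $\pi(v)/W_i(v)$ trials in expectation. Step~2 contributes only if $x$ lies on $P$. It stops no later than the first accepted trial that visits $x$, whose expected index is $\pi(v)/W_i(v,x)$. By Wald's identity,
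\[
\EX[Z_x\mid\cF_{i-1}]\le\frac{\omega}{W_i(v)}+
\begin{cases}\omega/W_i(v,x)&\text{if $x$ lies on $P$,}\\0&\text{otherwise.}\end{cases}
\]
The induction hypothesis gives~\eqref{eq:calls} for round $i$. Conditioning first on $\cF_i$ and then on $\cF_{i-1}$, and using~\eqref{eq:basic}, we get
\[
\EX\Big[\sum_xa(v,x,i)Z_x\Bigm|\cF_{i-1}\Big]
\le\sum_x2M_iW_i(v,x)\,\EX[Z_x\mid\cF_{i-1}]
\le2M_i(r\omega+r\omega)=4rM_i\,\omega .
\]

Since $\cF_l\subseteq\cF_{i-1}$ and $\omega$ is determined by $\cF_l$, all these bounds also hold conditioned on $\cF_l$. Their sum is $(M_T+4r\sum_{i>l}M_i)\,\omega=M_l\,\omega$, which proves~\eqref{eq:inv}.

It remains to count queries. A call Is-Guard$(v,x,i)$ reads at most $9k\tau(v,i)$ trials of round $i$, and each costs at most $r$ queries. By~\eqref{eq:calls} and~\eqref{eq:basic}, the expected cost of these trials over all calls of round $i$ is at most
\[
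\EX\Big[\sum_{v,x}2M_iW_i(v,x)\cdot9kr\cdot\frac{\pi(v)}{W_i(v)}\Big]\le18kr^2M_i .
\]
The trials read by Compute-Guards itself cost at most $9kr^22^T$ queries in expectation. Summing over $i$ and using $2(4r+1)\le10r$ completes the proof.
\end{proof}

\subsection{The algorithm for testing the guard number}

\noindent\textbf{Is-Sparse$(r,k,\eps)$}
\begin{enumerate}
\item Let $\eta$ be as in Lemma~\ref{lem:far} for $K=128r^2k$. Let $s=\lceil5/\eta\rceil$ and $T=\lceil\log_{10/9}(60s)\rceil$.
\item Repeat $s$ times:
\begin{enumerate}
\item Take a short walk from a random endpoint of a random edge.
\item If the walk is a path, call Compute-Guards on its two endpoints. If $N$ does not guard the path, reject.
\end{enumerate}
\item Accept.
\end{enumerate}
The algorithm also stops and rejects if the calls to Compute-Guards use, in total, more than $20s$ times the bound of Lemma~\ref{lem:cost}.

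\begin{theorem}\label{thm:main}
For all integers $r,k\ge1$ and all $0<\eps<1$ there is a $Q=(2rk/\eps)^{O(r^3\log2r)}$ with the following property. Is-Sparse is a sampling algorithm with at most $Q$ queries, and it separates the graphs that are $(1/Q)$-close to having $\gamma_r\le k$ from the graphs that are $\eps$-far from having $\gamma_r\le128r^2k$.

In the general-graphs model, the same task can be performed with $\tilde O(n/\sqrt m)\cdot Q$ queries in expectation.
\end{theorem}

\begin{proof}
We only assume that the edge samples are independent, and that each returns every edge with probability between $1/(2m)$ and $2/m$. Then each of the $s$ walks equals a given $r$-path $P$ with probability between $\mu(P)/2$ and $2\mu(P)$. The walks are independent of the trials, and each of their endpoints equals $v$ with probability at most $2\pi(v)$.

Suppose that $G$ is $\eps$-far from having $\gamma_r\le K$. The width of $N$ is always at most $K$, so $\mu(N)\ge\eta$ by Lemma~\ref{lem:far}. The algorithm accepts with probability at most $(1-\eta/2)^s\le e^{-5/2}<1/3$.

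Suppose that $G$ is $\zeta$-close to having $\gamma_r\le k$, where $\zeta=1/(40rs2^{T/2})$. By Lemma~\ref{lem:close}, some walk is an unguarded path with probability at most
\[
2s\big(3\cdot0.9^T+2^{T/2+1}r\zeta\big)\le\tfrac1{10}+\tfrac1{10}.
\]
By Lemma~\ref{lem:cost} and Markov's inequality, the query budget is exceeded with probability at most $1/10$. So the algorithm accepts with probability at least $7/10$.

We have $1/\eta=(2rk/\eps)^{O(r^3)}$ and $T=O(\log(1/\eta))$. Hence both the number of queries, $O(sk^2r^3(10r)^T)$, and $1/\zeta$ are at most $(2rk/\eps)^{O(r^3\log2r)}$.

In the general-graphs model, a random neighbor costs one degree query and one neighbor query. The procedure of Eden and Rosenbaum~\cite{ER18}, repeated until it succeeds, returns each edge with probability in $[3/(4m),5/(4m)]$ and uses $\tilde O(n/\sqrt m)$ queries in expectation.
\end{proof}

\begin{corollary}\label{cor:adm}
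Let $K'=2(128r^3k+1)^r$. With the query complexities of Theorem~\ref{thm:main}, one can separate
\begin{enumerate}
\item graphs with $\adm_r\le k$ from graphs that are $\eps$-far from having $\adm_r\le K'$;
\item graphs with $\wcol_r\le k$ from graphs that are $\eps$-far from having $\wcol_r\le(K'+1)^r$.
\end{enumerate}
\end{corollary}

\begin{proof}
Run Is-Sparse$(r,rk,\eps)$, and apply Lemma~\ref{lem:compare} and~\eqref{eq:known}.
\end{proof}

\section{Lower bounds}\label{sec:lb}

The first two lower bounds allow full access. They use the following standard fact.

\begin{claim}\label{clm:balls}
Let $G_1$ and $G_2$ have the same number of vertices. Root each graph at a uniform vertex, or at a uniform directed edge, and take the induced ball of radius $q+2$ around the root (around its tail, for an edge). Suppose that for both kinds of root, the distributions of the rooted balls in $G_1$ and $G_2$, up to isomorphism, are at total variation distance at most $1/(20q)$. Then for large $t$, no $q$-query algorithm with full access separates the union of $t$ disjoint copies of $G_1$ from the union of $t$ disjoint copies of $G_2$.
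\end{claim}

\begin{proof}
Choose the vertex labels and the orders of the adjacency lists at random. A query that names an unseen label, or asks for a random edge, starts a new exploration. There are at most $2q$ explorations. Up to an error that vanishes as $t\to\infty$, they start at independent uniform roots in different copies. All answers are then determined by the balls around the roots, the random orders and the random labels. Coupling the balls shows that the acceptance probabilities differ by at most $1/10+o(1)$.
\end{proof}

We first show that a constant number of queries cannot handle all depths.

\begin{theorem}\label{thm:all-lb}
Let $\cC$ be the class of graphs that satisfy $\wcol_r\le6\cdot2^r$ for all $r$. For every nowhere dense class $\cD$ and every $q$, no $q$-query algorithm with full access separates $\cC$ from the graphs that are $(1/30)$-far from $\cD$.
\end{theorem}

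\begin{proof}
Let $R=2q+4$ and $h=3\cdot2^R$. Let $X$ be a $3$-regular graph of girth greater than $h$~\cite{ES63}, with vertex set $Z$. Greedily choose a coloring $c:Z\to\{1,\dots,h\}$ in which distinct vertices at distance at most $R$ have different colors. Pick one vertex $z_i$ of each color $i$ that is used, and let
\[
I_1(x)=\{y:c(y)<c(x)\}\cup\{z_{c(x)}\},\qquad I_2(x)=\{y:c(y)<c(x)\}\cup\{x\}.
\]
Let $M$ be large, and write $[M]=\{1,\dots,M\}$. For $b\in\{1,2\}$, the graph $G_b$ has a \emph{base vertex} $(x,\ell)$ for each $x\in Z$ and $\ell\in[M]^Z$. It has a \emph{hub} $[x,\ell']$ for each $x\in Z$ and $\ell'\in[M]^{I_b(x)}$. We say that these vertices lie \emph{over} $x$. For each $\ell$ there is a \emph{sheet} of $5|Z|/2$ edges, consisting of the base edges $(x,\ell)(y,\ell)$ for $xy\in E(X)$ and the hub edges $(x,\ell)[x,\ell|_{I_b(x)}]$ for $x\in Z$. The two graphs have the same number of vertices and the same number of edges.

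\emph{The graphs look alike.} Let $B$ be a ball of radius $q+2$ in $X$. Its vertices have distinct colors. The permutation of $Z$ that exchanges $x$ with $z_{c(x)}$ for all $x\in B$ maps $I_2(x)$ to $I_1(x)$ for every $x\in B$. Permuting the coordinates of $\ell$ accordingly gives an isomorphism between the parts of $G_2$ and $G_1$ that lie over $B$, and it preserves the vertex of $X$ that each vertex lies over. So the distributions of balls in Claim~\ref{clm:balls} are identical.

\emph{Copies of $G_1$ are in $\cC$.} Order the hubs first, by increasing color, and then the base vertices. Suppose that $v$ weakly reaches $u$ by a path of length at most $r$, and that $u$ lies over $y$. Given $v$, there are fewer than $3\cdot2^r$ possibilities for $y$. If $u$ is a base vertex, then the path has no hubs, and $u$ has the same $\ell$ as $v$. If $u$ is a hub, then every hub on the path has color at least $c(y)$, so its index set contains $I_1(y)$. The coordinates in $I_1(y)$ are therefore constant along the path, and $v$ and $y$ determine $u$. Hence $\wcol_r\le6\cdot2^r$.

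\emph{Copies of $G_2$ are far from $\cD$.} Delete at most a $1/30$ fraction of the edges from a union of copies of $G_2$. Some copy loses at most this fraction, and in it at least half of the sheets lose at most $|Z|/6$ edges each. In such a sheet, discard the base vertices that lost their hub edge. Each deleted edge costs at most three base edges, so at least $|Z|$ base edges remain, and they contain a cycle. The cycle is longer than $h$. So it contains a path between two distinct vertices of equal color, both of which kept their hub edges.

The number of paths in $X$ does not depend on $M$. Hence there is a path in $X$, with endpoints $x\ne y$ of equal color, that survives in this way in a $\lambda$-fraction of the sheets, where $\lambda>0$ depends only on $X$. By averaging, we can fix the coordinates outside $\{x,y\}$ so that it survives for at least $\lambda M^2$ pairs $(\ell_x,\ell_y)$. The set $I_2(x)$ contains $x$ but not $y$, and $I_2(y)$ contains $y$ but not $x$. So in these sheets the hubs over $x$ are indexed by $\ell_x$, and the hubs over $y$ by $\ell_y$. The surviving paths between them are internally disjoint. They form a depth-$(|Z|+1)$ subdivision of a subgraph of $K_{M,M}$ with at least $\lambda M^2$ edges.

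For any given $s$ and large enough $M$, the remaining graph thus contains a depth-$(|Z|+1)$ subdivision of $K_{s,s}$. For a suitable $s$, no graph that contains it belongs to $\cD$. The theorem follows from Claim~\ref{clm:balls}.
\end{proof}

Next we show that for $r=2$, the first part of Corollary~\ref{cor:adm} is optimal up to a constant factor.

\begin{theorem}\label{thm:gap}
For every $k\ge8$ and every $q$, no $q$-query algorithm with full access separates graphs with $\adm_2\le2k$ from graphs that are $(1/20k)$-far from having $\adm_2\le k^2/16$.
\end{theorem}

\begin{proof}
For an oriented graph $D$, define $G(D)$ as follows. Each vertex $a$ of $D$ becomes a \emph{cluster} $C_a$ of $k$ vertices. For each arc $a\to b$ and each $w\in C_b$, add a \emph{connector} that is adjacent to $w$ and to all of $C_a$. For $v\in C_a$, the path from $v$ to $w$ through this connector is a \emph{link}. The links that leave $v$ form a fan, and each edge lies in at most $k$ links.

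Let $D$ be an Eulerian orientation of a $2k$-regular graph that has an even number of vertices, girth greater than $2q+10$, and second largest eigenvalue at most $k$. Such graphs exist. A random $2k$-regular graph has the required girth with probability bounded away from zero~\cite{Bol80}, and with probability tending to one its second eigenvalue is at most $2\sqrt{2k-1}+0.1<k$~\cite{Fri08}.

\emph{The graph $G(D)$ is far.} Let $\nu$ be the number of cluster vertices, so that $G(D)$ has $k(k+1)\nu$ edges. The links form an Eulerian orientation of a blow-up of $D$. This blow-up is $2k^2$-regular, with second eigenvalue at most $k^2$. So every bisection of the cluster vertices is crossed by at least $k^2\nu/4$ links, half of them in each direction. Thus in every vertex order, at least $k^2\nu/8$ links lead to an earlier vertex. In a subgraph with $\adm_2\le k^2/16$, under an order that witnesses this, at most $k^2\nu/16$ of them are intact. Hence at least $k\nu/16$ edges were deleted, which is more than a $1/20k$ fraction. The same holds for any union of copies of $G(D)$.

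\emph{A sparse graph that looks the same.} Let $D_L$ have vertex set $V(D)\times\{1,\dots,L\}$, with an arc $(a,i)\to(b,i+1)$ for each arc $a\to b$ of $D$ and each $i<L$. In $G(D_L)$, order the cluster vertices by increasing layer, and place the connectors last. A connector has degree $k+1$. A $2$-path from a cluster vertex $v$ to an earlier vertex either uses one of the at most $k$ connectors that join $v$ to the previous layer, or ends in the cluster of $v$. So $\adm_2(G(D_L))\le2k$.

Add $k\nu$ isolated vertices to $G(D_L)$, so that it has as many vertices as $L$ copies of $G(D)$. Away from the first and last $O(q)$ layers, both $D_L$ and $D$ look locally like the tree with in-degree and out-degree $k$. So the distributions of balls are at distance $O(q/L)$, and Claim~\ref{clm:balls} applies for large $L$.
\end{proof}

Finally, for sampling algorithms, our tester covers all monotone classes that can be covered.

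\begin{theorem}\label{thm:char}
For a monotone class $\cC$, the following are equivalent.
\begin{enumerate}
\item $\cC$ has bounded expansion.
\item For every $r$ there is an $s$ such that, for every $\eps>0$, a constant-query sampling algorithm separates $\cC$ from the graphs that are $\eps$-far from containing no depth-$r$ subdivision of $K_{s,s}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\gamma_r\le k$ on $\cC$, and let $s=256r^2k+1$. By Lemma~\ref{lem:compare}, a graph with $\gamma_r\le128r^2k$ has no depth-$r$ subdivision of $K_{s,s}$. So Theorem~\ref{thm:main} gives the second statement.

Conversely, suppose that $\tp_r$ is unbounded on $\cC$. Let $H^{(j)}$ be obtained from $H$ by replacing each edge with a path of length exactly $j$. Keeping the most common path length and passing to a subgraph, we find a $j\le r$ such that $H^{(j)}\in\cC$ for graphs $H$ of arbitrarily large minimum degree. Fix $s$ and $q$, and let $L$ be large. The graph $K_{L,L}^{(j)}$ is $(1/2r)$-far from containing no depth-$r$ subdivision of $K_{s,s}$, because deleting this fraction of its edges leaves at least $L^2/2$ of its paths. Choose $H$ of minimum degree at least $L$ such that $H^{(j)}\in\cC$ has at least as many vertices as $K_{L,L}^{(j)}$, and pad the latter with isolated vertices.

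Label both graphs at random. Whenever a query returns an edge, reveal the entire subdivided edge that contains it. At most $2q$ branch vertices are ever revealed. A neighbor query at a branch vertex leads to one of them with probability at most $2q/L$. A random edge has a given branch vertex as an end with probability at most $2/L$, as all neighbors of that vertex in the unsubdivided graph have degree at least $L$. So, except with probability $4q^2/L$, every such query reveals a path whose ends, apart from the queried vertex, are new. As long as this holds, the answers in the two graphs can be coupled to agree. For large $L$ the algorithm cannot separate them.
\end{proof}

The same coupling, applied to $K_{k,k}$ and a much larger complete bipartite graph, shows that a sampling algorithm for the task of Theorem~\ref{thm:main} needs $\Omega(\sqrt k)$ queries.

\section{Variations}\label{sec:var}

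\subsection{Testing all depths at once}

\begin{theorem}\label{thm:all-ub}
Let $\cC$ have bounded expansion, and let $q(n)\to\infty$. There is a class $\cC'\supseteq\cC$ of bounded expansion such that, for every $\eps>0$, a sampling algorithm with $q(n)+O_{\cC,\eps}(1)$ queries separates $\cC$ from the graphs that are $\eps$-far from $\cC'$.
\end{theorem}

\begin{proof}
Let $\gamma_r\le k_r$ on $\cC$. Let $\mathcal A_R$ be the algorithm that runs Is-Sparse$(r,k_r,1/(R+1)^2)$ for every $r\le R$, with the error reduced to $1/3R$ by repetition, and accepts if all runs accept. Its query complexity $Q_R$ does not depend on $n$. Let $R(n)$ be the largest $R\le n$ with $Q_R\le q(n)$, or $1$ if there is none. Then $R(n)\to\infty$. Let $n_r$ be the largest $n$ with $R(n)<r$, or $0$ if there is none. Define $\cC'$ as the class of graphs with $\gamma_r\le\max\{128r^2k_r,\,n_r\}$ for all $r$.

Given $\eps$, run $\mathcal A_R$ with $R=\max\{R(n),\lceil1/\eps\rceil\}$. It accepts each graph in $\cC$ with probability at least $2/3$. Suppose that it rejects $G$ with probability less than $2/3$. Then for every $r\le R$, deleting at most $m/R^2$ edges gives $\gamma_r\le128r^2k_r$. Delete all of these edges, which are at most $\eps m$ in number. For $r>R$ we have $\gamma_r\le n\le n_r$. So the remaining graph is in $\cC'$.
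\end{proof}

\subsection{Removing a promise}

Awofeso et al.~\cite{AGLLR25} proved the following. For every graph $H$ on $h$ vertices, every $p$ and every $\eps$, there is a one-sided error tester for $H$-freeness on graphs with $\adm_h\le p$. It samples a constant number of uniform vertices and random neighbors, and it rejects with probability at least $2/3$ when more than $\eps n$ edges must be deleted. With random edges, its soundness can be made unconditional.

\begin{corollary}\label{cor:promise}
For every $h$-vertex graph $H$, every $k$ and every $\eps>0$, a constant number of random vertices, edges and neighbors suffice to separate the $H$-free graphs with $\adm_h\le k$ from \emph{all} graphs that need more than $\eps n$ edge deletions to become $H$-free.
\end{corollary}

\begin{proof}
Let $K=128h^3k$. Let $\mathcal A$ be the above tester for $p=2(K+1)^h$ and distance $\eps/2$, with error reduced to $1/10$, and let $q\ge2$ bound its number of samples. Choose $0<\eps'\le1/2$ such that $2K\eps'\le\min\{\eps/2,\,1/(40q^{q+1})\}$. Run Is-Sparse$(h,hk,\eps')$ and $\mathcal A$, and accept if both accept. Graphs of the first kind are accepted with probability at least $2/3$.

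Let $G$ be of the second kind. If $G$ is $\eps'$-far from having $\gamma_h\le K$, then Is-Sparse rejects with probability at least $2/3$. Otherwise there is a set $F$ of at most $\eps'm$ edges such that $G'=G-F$ has $\gamma_h\le K$. Then $m\le2Kn$, so $|F|\le2K\eps'n$. The graph $G'$ has $\adm_h\le p$ and needs more than $\eps n/2$ deletions. So $\mathcal A$ rejects $G'$ with probability at least $9/10$.

The executions of $\mathcal A$ on $G$ and on $G'$ can be coupled to agree until a query on $G$ returns an edge of $F$. All answers on $G$ can be read from a forest that is sampled in advance. It has $q$ uniform roots, $q$ random neighbors below each node, and depth $q$, and hence at most $2q^{q+1}$ edges. By induction on the depth, a node of the forest equals a given non-isolated vertex $v$ with probability at most $d(v)/n$. So an edge of the forest belongs to $F$ with probability at most $2|F|/n$. The two executions differ with probability at most $4q^{q+1}|F|/n\le1/10$, and $\mathcal A$ rejects $G$ with probability at least $8/10$.
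\end{proof}

The argument for soundness did not use the property being tested. It applies to any constant-query tester that samples vertices and neighbors under a promise of bounded $r$-admissibility.

\end{document}
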